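\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\mse}{\mathrm{mse}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\su}{\sigma_u^2}
\newcommand{\suh}{\hat\sigma_u^2}

\begin{document}

\begin{center}
{\large\bf ON ESTIMATION OF MEAN SQUARED ERRORS OF\\[2pt]
ARBITRARY SMALL AREA PREDICTORS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\it Abstract:}
We consider estimation of the mean squared error (MSE) of a small area predictor about which nothing is assumed except bounded moments. The predictor may be benchmarked in several stages, chosen by model selection, or discontinuous in the data. For regular parametric models with $m$ independent areas, and for every $k$, we construct an MSE estimator with bias $O(m^{-k})$. The bound is uniform over predictors and over the parameter space, including points where a variance component is zero. The estimator is asymptotically efficient when the predictor is close to the best predictor. We then determine when an MSE estimator can be both nonnegative and nearly unbiased. For the benchmarked empirical Bayes estimator under the Fay--Herriot model, the smallest worst-case bias of a nonnegative estimator is of exact order $m^{-1/2}$. There is a threshold for the model variance, of exact order $(\log m/m)^{1/2}$, above which a positive estimator is unbiased to any given order and below which nonnegativity rules out uniform second-order unbiasedness. Finally, we obtain bias $O(m^{-k})$ for arbitrary predictors when the distribution of the random effects is unknown.

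\vspace{9pt}
\noindent{\it Key words and phrases:}
Benchmarking, Empirical Bayes, Fay--Herriot, Mean Squared Error, Model Selection, Nonnegative Estimation, Small-area
\end{quotation}

\section{Introduction}

Model-based small area estimates are published with an estimate of their mean squared error (MSE), and users judge them by it. The published figures are seldom the textbook empirical Bayes (EB) estimates. Covariates are selected, the random effect may be dropped after a test (Datta, Hall and Mandal, 2011), and the results are benchmarked so that they add up to direct estimates for larger regions (Wang, Fuller and Qu, 2008; Datta, Ghosh, Steorts and Maples, 2011). Each of these steps changes the MSE.

Since Prasad and Rao (1990), the standard for an MSE estimator has been second-order unbiasedness, that is, a bias of order $o(m^{-1})$ with $m$ areas. It has been reached by Taylor expansion (Datta and Lahiri, 2000; Das, Jiang and Rao, 2004), by the jackknife (Jiang, Lahiri and Wan, 2002), and by the bootstrap (Butar and Lahiri, 2003; Hall and Maiti, 2006a). Steorts and Ghosh (2013) reached it for a benchmarked EB estimator under the model of Fay and Herriot (1979), with one constraint and a positive model variance $\su$. In their data example the estimate of $\su$ was zero, and many of the bootstrap MSE estimates were negative. They asked for a treatment of more complex models and of multi-stage benchmarking. Kubokawa, Hasukawa and Takahashi (2014) treated benchmarked predictors for count data. The most general methods known to us are those of Jiang, Lahiri and Nguyen (2018) and Jiang and Torabi (2020), which are second-order unbiased and allow model selection. Rao and Rao (2026) give a recent review.

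This work leaves three questions. The first is whether anything has to be known about the predictor. Existing bias corrections rely on smoothness of the predictor or of its MSE; for example, Jiang, Lahiri and Nguyen (2018) assume that the log-MSE has bounded fourth derivatives near the true parameter. After selection or truncation, the MSE varies over parameter distances of order $m^{-1/2}$, and such conditions need not hold uniformly. For normal errors and weakly differentiable predictors, the identity of Stein (1981) gives an unbiased estimator (Rivest and Belmonte, 2000), but its variance does not tend to zero. The second question is whether small bias is compatible with nonnegativity. Prasad and Rao (1990) and Lahiri and Maiti (2006) obtain both at a fixed interior parameter, which says nothing about small $\su$. The third question concerns non-normal random effects. Lahiri and Rao (1995) showed that the Prasad--Rao estimator remains second-order unbiased, and Hall and Maiti (2006b) gave a nonparametric bootstrap. Both results concern empirical best linear predictors, and the first already fails when a different moment estimator of $\su$ is used (Chen, Lahiri and Rao, 2024).

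We answer these questions. Bias $O(m^{-k})$ is attainable for every $k$, uniformly over all predictors with bounded moments, and without loss of first-order efficiency for predictors close to the best one (Theorem~\ref{t1}). Nonnegativity is free above a threshold of order $(\log m/m)^{1/2}$ and is incompatible with uniform second-order unbiasedness below it (Theorems~\ref{t2} and~\ref{t3}, Corollary~\ref{c1}). Bias of any order remains attainable when the distribution of the random effects is unknown (Theorem~\ref{t4}).

The method is to withhold a few small blocks of areas from the predictor and give it simulated values in their place. The withheld data then estimate the parameter independently of what the predictor sees. Each replacement perturbs the law of the data slightly, and an inclusion--exclusion formula leaves only the product of the perturbations. Several ingredients are known. Simulating a few observations from a fitted model is the idea of sample amplification (Axelrod, Garg, Sharan and Valiant, 2020). Lemma~\ref{l1} is a version of Taylor bias correction with sample splitting (Jiao and Han, 2020; Koltchinskii and Li, 2023), and bias terms of product form are familiar from higher-order influence functions (Robins, Li, Tchetgen and van der Vaart, 2008). Those bias corrections concern smooth functionals, whereas the MSE of an arbitrary predictor has no useful bounds on its derivatives.

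Section 2 describes the models. In Section 3, we construct the estimator and give its bias and variance. Section 4 deals with nonnegativity, and Section 5 with an unknown distribution of the random effects. In Section 6, we apply the results to multi-stage benchmarking and to a model for proportions. Section 7 concludes.

\section{Small Area Models and Predictors}

Let $(\theta_j,y_j)$, $j=1,\ldots,m$, be independent. Here $\theta_j$ is the real quantity of interest in area $j$, and $y_j$ is the data from that area, with density $f_j(y;\psi)$ with respect to a measure $\mu_j$. The parameter $\psi$ lies in a fixed compact convex set $\Psi\subset\mathbb R^d$ with nonempty interior. The main example is the Fay--Herriot model
\begin{equation}\label{fh}
y_j=\theta_j+e_j,\qquad \theta_j=x_j^T\beta+u_j,
\end{equation}
with independent $e_j\sim N(0,D_j)$ and $u_j\sim N(0,\su)$, known $D_j\in[D_L,D_U]\subset(0,\infty)$, known $x_j\in\mathbb R^p$, and $\psi=(\beta,\su)$. The value $\su=0$ is allowed.

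Fix an area $i$ and write $z=(y_j)_{j\ne i}$. A \emph{predictor} is any measurable function $\delta(y_i,z)$. Let $\theta_i^B(y_i;\psi)=E_\psi(\theta_i\mid y_i)$ be the best predictor, and put
\[
g_1(\psi)=E_\psi(\theta_i^B-\theta_i)^2,\qquad
r_\delta(z;\psi)=\int\{\delta(y,z)-\theta_i^B(y;\psi)\}^2f_i(y;\psi)\,d\mu_i(y).
\]
The conditional MSE of $\delta$ given the other areas is $g_1(\psi)+r_\delta(z;\psi)$. Our target is
\begin{equation}\label{dec}
M(\psi)=E_\psi(\delta-\theta_i)^2=g_1(\psi)+E_\psi r_\delta(z;\psi).
\end{equation}

List the areas other than $i$ in an order that does not depend on the data. A \emph{run} is a set of consecutive areas in the list. For a run $H$, let $S_H(\psi)=\sum_{j\in H}\nabla\log f_j(y_j;\psi)$ and $I_H(\psi)=\Var_\psi S_H(\psi)$. Let $I(\psi)$ be the Fisher information of all $m$ areas, and let $\|\cdot\|_q$ be the $L^q$ norm under $\psi$. A function on $\Psi$ is \emph{smooth} if its derivatives of all orders extend continuously to the boundary. We require the following for all $q\ge2$, all multi-indices $\alpha$, and all $\psi,\psi'\in\Psi$.
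\begin{itemize}
\item[(i)] $f_j$ is positive and smooth in $\psi$, and $\|\partial^\alpha\log f_j(y_j;\psi')\|_q\le C$ for $\alpha\ne0$ and all $j$.
\item[(ii)] $g_1$ and $\theta_i^B$ are smooth in $\psi$, with $|\partial^\alpha g_1(\psi)|\le C$ and $\|\partial^\alpha\theta_i^B(y_i;\psi)\|_q\le C$.
\item[(iii)] For each run $H$ with $|H|\ge m^{1/2}$, we have $I_H(\psi)\succeq c|H|\,\Id$, and there is a $\Psi$-valued estimator $\hat\psi_H$, based on the areas in $H$, with $\|\hat\psi_H-\psi\|_q\le C|H|^{-1/2}$.
\item[(iv)] $\|\delta\|_q\le C$.
\end{itemize}
The constants in these conditions may depend on $q$ and $\alpha$. In what follows, $c$ and $C$ are positive constants that depend only on the constants in the conditions in force, on $\Psi$, on the tuning constants, and on the orders of the moments and derivatives involved. They do not otherwise depend on $m$, $i$, $\psi$, or $\delta$. Statements hold for $m$ larger than such a constant. Conditions (i)--(iii) say that the model is regular, and they are verified for two models in Section 6. Condition (iv) is the only condition on the predictor.

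We use three elementary facts. First, $\partial^\alpha f_j/f_j$ is a polynomial in the derivatives of $\log f_j$. By H\"older's inequality, the integrands that we differentiate have all their $\psi$-derivatives bounded in $L^1(\mu_j)$, uniformly in $\psi$. Integration along segments and Fubini's theorem then justify differentiation under the integral sign. Second, independent centered variables satisfy the Marcinkiewicz--Zygmund inequality
\begin{equation}\label{mz}
\Big\|\sum_j\zeta_j\Big\|_q\le C\Big(\sum_j\|\zeta_j\|_q^2\Big)^{1/2},\qquad q\ge2.
\end{equation}
Third, let $\bar\delta$ be $\delta$ truncated at $\pm b$, where $b$ is a fixed positive power of $m$. By (iv), $\|\delta-\bar\delta\|_q=O(m^{-k})$ for all $q$ and $k$. Truncation therefore changes $M$, and changes $r_\delta$ in each $L^q$, by $O(m^{-k})$. Write $r=r_{\bar\delta}$. Then, for all $z$ and $\psi$,
\begin{equation}\label{rb}
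|\partial^\alpha r(z;\psi)|\le Cb^2,\qquad |\nabla r(z;\psi)|\le Cb\,r(z;\psi)^{1/2}.
\end{equation}
The second bound is the Cauchy--Schwarz inequality applied to
\[
\nabla r=\int(\bar\delta-\theta_i^B)\{(\bar\delta-\theta_i^B)\nabla\log f_i-2\nabla\theta_i^B\}f_i\,d\mu_i .
\]
Thus $r$ is smooth in $\psi$, however rough it is in $z$.

\section{An Estimator of the MSE Unbiased to Any Order}

Fix an integer $k\ge2$ and $0<\epsilon\le1/6$. Put
\[
K=\lceil2k/\epsilon\rceil,\qquad \ell=\lceil m^{1-\epsilon}\rceil,\qquad b=m^{\epsilon/2}.
\]
The construction rests on two lemmas, which are proved in Appendix A.

The first lemma estimates a smooth function of $\psi$. Let $\psi_0\in\Psi$, and let $H_1,\ldots,H_K$ be disjoint runs of at least $\ell$ areas each. Put
\[
W_t=I_{H_t}(\psi_0)^{-1}S_{H_t}(\psi_0),\qquad \tau_t(\psi)=E_\psi W_t .
\]
For a smooth function $F$ on $\Psi$, define $t$-linear forms $A_t$ recursively, and then a statistic $\Delta F$, by
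\begin{equation}\label{delta}
A_t=\frac1{t!}\nabla^t\Big\{F-\sum_{1\le t'<t}A_{t'}[\tau_1,\ldots,\tau_{t'}]\Big\}(\psi_0),
\qquad
\Delta F=\sum_{t=1}^KA_t[W_1,\ldots,W_t].
\end{equation}
Here $\nabla^t$ is the $t$th derivative in $\psi$. We call $\psi_0$ the \emph{center} of $\Delta$. Let $|F|_*$ be the supremum of $|\partial^\alpha F|$ over $\Psi$ and $|\alpha|\le K+1$.

\begin{lem}\label{l1}
Let $\psi_0$ be nonrandom and $h=|\psi-\psi_0|$. Then
\begin{itemize}
\item[(a)] $|E_\psi\Delta F-\{F(\psi)-F(\psi_0)\}|\le C|F|_*h^{K+1}$;
\item[(b)] $|\Delta F-\nabla F(\psi_0)^TW_1|\le C|F|_*\sum_{t=2}^K|W_1|\cdots|W_t|$;
\item[(c)] $|\tau_t(\psi)-(\psi-\psi_0)|\le Ch^2$ and $\|W_t\|_q\le C(h+\ell^{-1/2})$.
\end{itemize}
\end{lem}

We cannot apply Lemma~\ref{l1} directly to $r(z;\cdot)$, because that function depends on the same data as the $W_t$. The second lemma removes this dependence. Cut the list into blocks $J_1,\ldots,J_K$, each made of $K$ runs of length $\ell$, followed by one remaining run $J_0$. Then $|J_0|\ge m/2$. Put $\hat\psi=\hat\psi_{J_0}$. For a bounded function $F$ of $z$ and $s=1,\ldots,K$, let
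\[
(R_sF)(z)=E_*F(z^*),
\]
where $z^*$ is $z$ with $y_j$ replaced by an independent draw from $f_j(\cdot;\hat\psi)$ for each $j\in J_s$, and $E_*$ averages over these draws. The operators $R_s$ commute, and
\begin{equation}\label{ie}
\sum_{s=1}^KU_s=1-\prod_{s=1}^K(1-R_s),\qquad\text{where}\quad U_s=R_s\prod_{s'<s}(1-R_{s'}).
\end{equation}
The function $U_sF$ does not depend on the data in $J_s$.

\begin{lem}\label{l2}
Let $F$ be a bounded measurable function of $z$, and let $h=|\hat\psi-\psi|$.
\begin{itemize}
\item[(a)] Let $F_0$ be the supremum of $|F|$ with the data in $J_0$ held fixed. Then
\[
\Big|E\Big\{\prod_{s=1}^K(1-R_s)F\ \Big|\ y_{J_0}\Big\}\Big|\le CF_0(\ell^{1/2}h)^K .
\]
\item[(b)] If $F\ge0$ and $R$ is a product of distinct $R_s$, then $E(RF)\le3EF+Cm^{-k'}\sup F$ for every fixed $k'$.
\end{itemize}
\end{lem}

Let $\Delta_s$ be the operator in (\ref{delta}) with center $\hat\psi$ and the $K$ runs of $J_s$. We estimate the second term of (\ref{dec}) by
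\begin{equation}\label{rhat}
\hat r=r(z;\hat\psi)+\sum_{s=1}^K\Delta_s\{(U_sr)(z;\cdot)\}.
\end{equation}
Here $U_s$ acts on the first argument of $r$, and $\Delta_s$ acts on the second. The parameter $\hat\psi$ used for simulation is held fixed in the differentiation.

For the first term of (\ref{dec}), cut the list afresh into runs $H_0,H_2,\ldots,H_K$ of length $\ell$ and one remaining run $H_1$. Let $\Delta_0$ have center $\tilde\psi=\hat\psi_{H_0}$ and runs $H_1,\ldots,H_K$. Our estimator is
\begin{equation}\label{est}
\mse=\hat g_1+\hat r,\qquad \hat g_1=g_1(\tilde\psi)+\Delta_0g_1 .
\end{equation}
The proof of the following theorem is in Appendix B.

\begin{theorem}\label{t1}
Suppose that conditions (i)--(iv) hold. Then the following are true for all $\psi\in\Psi$.
\begin{itemize}
\item[(a)] $|E_\psi(\mse)-M(\psi)|\le Cm^{-k}$.
\item[(b)] With $L=\nabla g_1(\psi)^TI_{H_1}(\psi)^{-1}S_{H_1}(\psi)$,
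\[
\mse=g_1(\psi)+r_\delta(z;\psi)+L+\xi,\qquad
\|\xi\|_q\le C\big(m^{-1/2+\epsilon}\|r_\delta\|_q^{1/2}+m^{-1+2\epsilon}\big)
\]
for every $q\ge2$.
\item[(c)] If $\|r_\delta\|_2=o(m^{-1/2})$, then
\[
E_\psi\{\mse-M(\psi)\}^2=\nabla g_1(\psi)^TI(\psi)^{-1}\nabla g_1(\psi)+o(m^{-1}).
\]
\end{itemize}
\end{theorem}

\begin{rem}
We always have $\|r_\delta\|_q\le C$ and $\|L\|_q\le Cm^{-1/2}$. So, for every predictor, $\mse$ is within $O(m^{-1/2+\epsilon})$ of the conditional MSE in each $L^q$. Uniformly consistent estimation of $M$ itself cannot be expected for all predictors; see Leeb and P\"otscher (2006). In (c), the leading term is the Cram\'er--Rao bound for estimating $g_1$, which then differs from $M$ by $o(m^{-1/2})$. Typical EB predictors have $\|r_\delta\|_2=O(m^{-1})$.
\end{rem}

\begin{rem}
The derivatives of $r$ at $\hat\psi$ are expectations under $f_i(\cdot;\hat\psi)$, and (\ref{rhat}) is linear in them. The estimator can thus be computed from the values of $\delta$ on simulated data sets, and Monte Carlo error adds no bias. Our choice of $K$ is generous. For a bounded predictor, the proof gives bias $O\{m^{-1/2}(\ell/m)^{K/2}+\ell^{-(K+1)/2}\}$. Hence $K=4$ and $\ell=\lceil m^{2/3}\rceil$ already give uniform second-order unbiasedness.
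\end{rem}

\section{Nonnegative Estimators of the MSE}

Let $\mse^+=\max(\mse,m^{-k})$, which is strictly positive. We first show that this modification is harmless unless $g_1$ is very small.

\begin{theorem}\label{t2}
Suppose that conditions (i)--(iv) hold.
\begin{itemize}
\item[(a)] The absolute bias of $\mse^+$ is at most $Cm^{-1/2+\epsilon}$ on $\Psi$. It is at most $Cm^{-k}$ wherever $g_1(\psi)\ge m^{-1/2+2\epsilon}$.
\item[(b)] Suppose also that $\|r_\delta\|_q\le C_qm^{-3\epsilon}$ for all $q$ and $\psi$. Then the absolute bias is at most $Cm^{-1/2}$ on $\Psi$. For a suitable constant $C_0$, it is at most $Cm^{-k}$ wherever $g_1(\psi)\ge C_0(\log m/m)^{1/2}$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $r_\delta\ge0$, Theorem~\ref{t1}(b) gives
\begin{equation}\label{pos}
0\le\mse^+-\mse\le m^{-k}+|L+\xi|\,1\{|L+\xi|>g_1\}.
\end{equation}
In (a), $\|L+\xi\|_q\le Cm^{-1/2+\epsilon}$ for every $q$. This gives the first claim. If $g_1\ge m^{-1/2+2\epsilon}$, the last term of (\ref{pos}) has mean at most $\|L+\xi\|_q^q/g_1^{q-1}\le Cm^{-\epsilon(q-1)}$, and we take $q$ large.

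In (b), $\|\xi\|_q\le Cm^{-1/2-\epsilon/2}$ for every $q$. This gives the first claim and also $P(|\xi|>m^{-1/2})\le Cm^{-2k}$. Write $L=m^{-1}\sum_j\zeta_j$, where the $\zeta_j$ are independent and centered, with all moments bounded. Truncating them at $\pm m^{1/4}$ changes the sum with probability $O(m^{-2k})$ and changes its mean by $O(1)$. Bernstein's inequality for the truncated sum gives
\[
P\{|L|>\tfrac12C_0(\log m/m)^{1/2}\}\le Cm^{-2k}
\]
when $C_0$ is large. Now apply the Cauchy--Schwarz inequality to (\ref{pos}).
\end{proof}

We next show that the rates in (b) cannot be improved. Under (\ref{fh}), $g_1=\su D_i/(\su+D_i)$, so the MSE of a good predictor is close to $\su$ when $\su$ is small. It is classical that nonnegative unbiased estimators of variance components may fail to exist (LaMotte, 1973). We need a quantitative statement that also applies on intervals that stay away from zero.

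\begin{theorem}\label{t3}
Under (\ref{fh}), fix $\beta$ and let $T\ge0$ be any statistic. For $a\ge0$, let
\[
\mathcal E(a)=\big|m^{1/2}D_L^{-1}E(T)-a\big|,
\]
where the expectation is taken at $\su=aD_Lm^{-1/2}$. Then
\begin{itemize}
\item[(a)] $\sup_{0\le a\le3}\mathcal E(a)\ge1/6$ for all $m$ larger than an absolute constant;
\item[(b)] $\sup_{t\le a\le2t}\mathcal E(a)\ge\exp(-440t^2)$ whenever $1\le t\le m^{1/2}/18$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $v_j$ be independent $N(0,1+am^{-1/2})$ variables. We obtain $y_j$ by adding independent $N(0,D_j-D_L)$ noise to $x_j^T\beta+D_L^{1/2}v_j$. Hence $U=m^{1/2}D_L^{-1}E(T\mid v)$ is a nonnegative function of $v$ that does not depend on $a$, and $\mathcal E(a)=|EU-a|$.

Put $Z=(\sum_jv_j^2-m)/(2m^{1/2})$ and $a(s)=s/(1-sm^{-1/2})$. The law of $v$ at $a(s)$ has density $e^{sZ}/\kappa(s)$ with respect to its law at $a=0$, where
\[
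\kappa(s)=E_0e^{sZ}=e^{-sm^{1/2}/2}(1-sm^{-1/2})^{-m/2}.
\]
For $|s|\le m^{1/2}/2$, including negative $s$,
\begin{equation}\label{kap}
1\le\kappa(s)\le e^{s^2/2},\qquad E_0(2Ze^{sZ})=\kappa(s)a(s).
\end{equation}
For fixed $s$, $\kappa(s)\to e^{s^2/4}$ and $a(s)\to s$.

For (a), $U\ge0$ implies $\{E_0(Ue^Z)\}^2\le E_0(U)E_0(Ue^{2Z})$. If $\mathcal E\le1/6$ on $[0,3]$ and $m\ge36$, it follows that
\[
\kappa(1)^2\{a(1)-\tfrac16\}^2\le\tfrac16\kappa(2)\{a(2)+\tfrac16\}.
\]
In the limit this reads $25\le13e^{1/2}$, which is false.

For (b), let $\mathcal E_*$ be the supremum, which we may assume is finite. For $s\in[t,3t/2]$ we have $a(s)\in[t,2t]$, so
\begin{equation}\label{lap}
|E_0\{(U-2Z)e^{sZ}\}|\le\mathcal E_*\,e^{9t^2/8}.
\end{equation}
We use these relations to imitate the negative value $s=-t$. Let $n=\lceil65t^2\rceil$ and $s_\nu=t/2+\nu t/(4n)$ for $\nu=0,\ldots,n$. Interpolate $s\mapsto e^{sZ}$ at these nodes by a polynomial of degree at most $n$, and evaluate it at $s=-t/2$. The result is $Q=\sum_\nu\lambda_\nu e^{s_\nu Z}$, with nonrandom Lagrange coefficients $\lambda_\nu$. Each node is within $5t/4$ of $-t/2$. Hence
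\[
\sum_\nu|\lambda_\nu|\le\sum_\nu\frac{(5n)^n}{\nu!(n-\nu)!}=\frac{(10n)^n}{n!}\le(10e)^n.
\]
The remainder formula for interpolation, with $x^{n+1}/(n+1)!\le2^{-n-1}e^{2x}$ for $x\ge0$, gives
\[
|Q-e^{-tZ/2}|\le\frac{(5t|Z|/4)^{n+1}}{(n+1)!}e^{3t|Z|/4}\le2^{-n}e^{4t|Z|}.
\]
Thus $|Q^2-e^{-tZ}|\le3\cdot2^{-n}e^{8t|Z|}$. Using $|Z|\le e^{t|Z|}$ and (\ref{kap}),
\[
E_0(2ZQ^2)\le\kappa(-t)a(-t)+6\cdot2^{-n}\{\kappa(9t)+\kappa(-9t)\}
\le-\frac{18}{19}+12e^{-9t^2/2}\le-\frac12 .
\]
Now $Q^2$ is a linear combination of the $e^{(s_\nu+s_{\nu'})Z}$, and $s_\nu+s_{\nu'}\in[t,3t/2]$. By (\ref{lap}),
\[
0\le E_0(UQ^2)\le-\tfrac12+(10e)^{2n}e^{9t^2/8}\,\mathcal E_* .
\]
Since $n\le66t^2$, this proves (b).
\end{proof}

\begin{cor}\label{c1}
Suppose that (\ref{fh}) and (i)--(iv) hold, with $\su$ ranging over an interval $[0,A_U]$ for each $\beta$. Suppose that $\|r_\delta\|_q\le C_qm^{-1/2-\gamma}$ for all $q$ and $\psi$, where $0<\gamma\le1/2$. Then
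\[
cm^{-1/2}\le\inf_{T\ge0}\ \sup_{\psi\in\Psi}|E_\psi T-M(\psi)|\le Cm^{-1/2}.
\]
Moreover, there are constants $c_1,C_1>0$ with the following properties. On the set where $\su\ge C_1(\log m/m)^{1/2}$, the bias of $\mse^+$ is $O(m^{-k})$ uniformly. On the set where $\su\ge c_1(\log m/m)^{1/2}$, every nonnegative estimator has maximal absolute bias at least $cm^{-3/4}$.
\end{cor}

\begin{proof}
The upper bounds follow from Theorem~\ref{t2}(b), since $g_1\ge c\su$. For the lower bounds, (\ref{dec}) gives $|M-\su|\le\sigma_u^4/D_L+Cm^{-1/2-\gamma}$. Apply Theorem~\ref{t3}(a), and then Theorem~\ref{t3}(b) with $t^2=\gamma\log m/880$. The latter gives an absolute bias of at least
\[
D_Lm^{-1/2-\gamma/2}-Cm^{-1}\log m-Cm^{-1/2-\gamma}\ge cm^{-3/4}
\]
at some $\su\ge tD_Lm^{-1/2}$.
\end{proof}

\begin{rem}
The corollary applies to the Prasad--Rao estimator and to the analytical estimator of Steorts and Ghosh (2013), both of which are nonnegative. Their worst-case bias is therefore at least of order $m^{-1/2}$. Conversely, suppose that $T$ has bias $o(m^{-1/2})$ uniformly. Applying Theorem~\ref{t3}(a) to $\max(T,0)$ shows that $E\max(-T,0)\ge\{D_L/6-o(1)\}m^{-1/2}$ for some $\su\le3D_Lm^{-1/2}$. Negative estimates near $\su=0$ are thus unavoidable for any method that removes the bias there.
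\end{rem}

\section{Unknown Distribution of the Random Effects}

We now consider (\ref{fh}) with $u_j$ drawn independently from an unknown distribution $G$. The sampling errors remain normal. Let $X$ be the matrix with rows $x_j^T$. We replace (i)--(iii) by the following.
\begin{itemize}
\item[(v)] $G$ has mean zero and $E|u_j|^q\le C_q$ for all $q$. Also $|\beta|\le C$, $|x_j|\le C$, and $X^TX\succeq cm\,\Id$.
\item[(vi)] At least $cm$ areas have $D_j\le D_i$.
\end{itemize}
Condition (vi) holds for every area when the $D_j$ are equal. In general it excludes only an arbitrarily small fraction of the areas, those with the most precise direct estimates. Put
\[
\rho^2=E\,\Var(\delta\mid y_i).
\]
This is at most $E\{\delta-\vartheta(y_i)\}^2$ for every function $\vartheta$. In particular, $\rho$ is small if $\delta$ is close to the best linear predictor, or to the best predictor under $G$.

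The idea is that an area with $D_j\le D_i$ can be shifted and given extra noise so that it imitates area $i$. Let $\varphi_D$ be the $N(0,D)$ density, and let $f_D(y)=E\varphi_D(y-\theta_i)$. Since $x\varphi_D(x)=-D\varphi_D'(x)$, every bounded measurable $\vartheta$ satisfies $E\{\vartheta(y_i)-\theta_i\}^2=\Lambda(\vartheta,f_{D_i})$, where
\begin{equation}\label{Lam}
\Lambda(\vartheta,f)=\int\big[\{(\vartheta(y)-y)^2-D_i\}f(y)-2D_i\vartheta(y)f'(y)\big]\,dy .
\end{equation}
This is linear in $f$ and involves no derivative of $\vartheta$.

Given an integer $k\ge1$ and $0<\epsilon<1/2$, we now use the tuning constants
\[
N=2k+1,\qquad \epsilon'=\frac{\epsilon}{N+5},\qquad b=m^{\epsilon'},\qquad \eta=\frac1b,\qquad K=\Big\lceil\frac{k+1}{\epsilon'}\Big\rceil .
\]
A \emph{cell} consists of one area $j$ with $D_j\le D_i$, together with $N$ further disjoint sets of $p$ areas whose design matrices have inverses of norm at most $C$. These sets give independent linear unbiased estimators $\hat\beta_1,\ldots,\hat\beta_N$ of $\beta$. We show in Appendix C that the areas other than $i$ contain disjoint blocks $J_1,\ldots,J_K$, each made of $n\ge cm$ disjoint cells, and that the remaining ones give a bounded estimator $\beta_0$ with $\|\beta_0-\beta\|_q\le Cm^{-1/2}$. For a cell $\nu$, put $v=x_i-x_j$ and
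\begin{equation}\label{fhat}
\begin{gathered}
\chi=\sum_{s=1}^K(-1)^{s-1}\binom Ks\varphi_{D_i-D_j+s\eta},\\
\hat f_\nu(y)=\sum_{t=0}^N\frac{(-1)^t}{t!}\chi^{(t)}(y-y_j-v^T\beta_0)\prod_{t'=1}^tv^T(\hat\beta_{t'}-\beta_0).
\end{gathered}
\end{equation}
The function $\chi$ is a higher-order kernel of the type introduced by Schucany and Sommers (1977).

Let $\tilde R_\nu$ replace the observations in cell $\nu$ by independent uniform variables on $(0,1)$ and average over them. In this section $R_s=n^{-1}\sum_{\nu\in J_s}\tilde R_\nu$. Define $F_\nu(z')=\Lambda\{\bar\delta(\cdot,z'),\hat f_\nu\}$, with $\hat f_\nu$ held at its observed value, and
\begin{equation}\label{np}
\mse^{NP}=\sum_{s=1}^K\frac1n\sum_{\nu\in J_s}\Big\{\tilde R_\nu\prod_{s'<s}(1-R_{s'})F_\nu\Big\}(z).
\end{equation}

\begin{theorem}\label{t4}
Suppose that (iv)--(vi) hold, and let $M=E(\delta-\theta_i)^2$. Uniformly in $\beta$, $G$, and $\delta$,
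\[
|E(\mse^{NP})-M|\le Cm^{-k},\qquad \|\mse^{NP}-M\|_2\le Cm^\epsilon(m^{-1/2}+\rho).
\]
\end{theorem}

The proof is in Appendix C. The theorem covers empirical best linear predictors with any estimator of the variance, their benchmarked versions, and nonlinear predictors that estimate $G$.

\section{Two Applications}

In both applications $\beta$ lies in a fixed ball, $|x_j|\le C$, and $\sum_{j\in H}x_jx_j^T\succeq c|H|\,\Id$ for runs with $|H|\ge m^{1/2}$. We verify (iii) by moments. Suppose that statistics $\phi_j(y_j)$ have all moments bounded, and that their average $\bar\phi$ over $H$ has a mean $\Phi(\psi)$ with
\begin{equation}\label{id}
|\Phi(\psi)-\Phi(\psi')|\ge c|\psi-\psi'| .
\end{equation}
A minimizer $\hat\psi_H$ of $|\bar\phi-\Phi|$ over $\Psi$ satisfies $|\hat\psi_H-\psi|\le2c^{-1}|\bar\phi-\Phi(\psi)|$, so (\ref{mz}) gives the required rate. Also, for any vector $v$, the Cauchy--Schwarz inequality gives
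\[
c^2|v|^2\le|(\nabla\Phi)v|^2=|E\{(\bar\phi-\Phi)S_H^Tv\}|^2\le C|H|^{-1}v^TI_Hv.
\]
Thus (i) and (\ref{id}) imply (iii).

The first application is multi-stage benchmarking under the normal model (\ref{fh}), with $\su\in[0,A_U]$. Put $B_j=D_j/(\su+D_j)$. The log density is quadratic in $y_j$, and $\theta_j^B=y_j-B_j(y_j-x_j^T\beta)$ is linear. Their coefficients are smooth, with bounded derivatives, so (i) and (ii) hold. Take $\phi_j=(x_jy_j,y_j^2)$. The first component of $\Phi$ determines $\beta$ in a Lipschitz way, and the second then determines $\su$. This gives (\ref{id}).

Let $\tilde\beta(a)$ be the weighted least squares estimator with $V=\mathrm{Diag}(a+D_j)$. For an estimator $\suh\ge0$, let $\hat\theta_j^{EB}=y_j-\hat B_j\{y_j-x_j^T\tilde\beta(\suh)\}$, where $\hat B_j=D_j/(\suh+D_j)$. Linear benchmarking to direct estimates, with any number of constraints and stages, gives a predictor
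\begin{equation}\label{bm}
\delta=\hat\theta_i^{EB}+\sum_j\omega_{ij}(y_j-\hat\theta_j^{EB})
\end{equation}
with known $\omega_{ij}$. We assume $\sum_j|\omega_{ij}|\le C$. The estimator of Steorts and Ghosh (2013) is the case $\omega_{ij}=w_j$, where the weights $w_j=O(m^{-1})$ sum to one.

For every $a\ge0$, the condition number of $V$ is at most $D_U/D_L$. Hence $|\tilde\beta(a)|\le Cm^{-1/2}|y|$, where $y$ is the vector of direct estimates, and
\[
|\delta|\le C\Big(|y_i|+\sum_j|\omega_{ij}||y_j|+m^{-1/2}|y|\Big).
\]
The same bound holds when a subset of the covariates is used. So (iv) holds for any estimator $\suh$, any rule for selecting covariates, and any preliminary test. Theorems~\ref{t1} and~\ref{t2}(a) apply to all these predictors, and so does Theorem~\ref{t4} under (v) and (vi).

Now use all the covariates and the truncated moment estimator of Prasad and Rao (1990). Before truncation, this is an unbiased quadratic form in normal variables with variance $O(m^{-1})$. Hence $\|\suh-\su\|_q\le Cm^{-1/2}$ for all $\su\in[0,A_U]$. The derivative of $\tilde\beta(a)$ is $-(X^TV^{-1}X)^{-1}X^TV^{-2}\{y-X\tilde\beta(a)\}$, whose norm is at most $Cm^{-1/2}|y-X\beta|$. So $\|\tilde\beta(\suh)-\beta\|_q\le Cm^{-1/2}$, and
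\[
\hat\theta_j^{EB}-\theta_j^B=(B_j-\hat B_j)(y_j-x_j^T\beta)+\hat B_jx_j^T\{\tilde\beta(\suh)-\beta\}
\]
has $L^q$ norm at most $Cm^{-1/2}$. The $y_j-\theta_j^B$ are independent and centered, so (\ref{bm}) and (\ref{mz}) give
\[
\|r_\delta\|_q\le\|\delta-\theta_i^B\|_{2q}^2\le C\Big(m^{-1}+\sum_j\omega_{ij}^2\Big).
\]
Theorem~\ref{t1}(c) and Corollary~\ref{c1} therefore apply if $\sum_j\omega_{ij}^2\le Cm^{-1/2-\gamma}$. This includes the estimator of Steorts and Ghosh (2013), with $\gamma=1/2$.

The second application is to proportions. Given $\theta_j$, let $y_j$ be binomial$(n_j,\theta_j)$ with $2\le n_j\le C$. Let $\theta_j$ have a beta distribution with mean $\pi_j=\{1+\exp(-x_j^T\beta)\}^{-1}$ and variance $\pi_j(1-\pi_j)\lambda/(1+\lambda)$. Here $\lambda\in[0,\lambda_U]$, and $\lambda=0$ means $\theta_j=\pi_j$. Then
\[
f_j(y;\psi)=\binom{n_j}{y}\frac{\prod_{s=0}^{y-1}(\pi_j+s\lambda)\prod_{s=0}^{n_j-y-1}(1-\pi_j+s\lambda)}{\prod_{s=0}^{n_j-1}(1+s\lambda)},
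\]
\[
\theta_i^B=\frac{\pi_i+\lambda y_i}{1+\lambda n_i},\qquad
g_1=\frac{\pi_i(1-\pi_i)\lambda}{(1+\lambda)(1+\lambda n_i)},
\]
and (i) and (ii) are immediate. Let $\phi_j$ have components $x_jy_j/n_j$ and $y_j(y_j-1)/\{n_j(n_j-1)\}$. The first component of $\Phi$ is a strongly monotone function of $\beta$ alone. The second is Lipschitz in $\beta$, and its derivative in $\lambda$ is bounded below. Hence (\ref{id}) holds. Theorems~\ref{t1} and~\ref{t2}(a) apply to every predictor with values in $[0,1]$, including raked estimators and those built from regression trees.

This example also shows that Theorem~\ref{t1}(a) cannot be strengthened to exact unbiasedness. Take only an intercept and $\lambda=0$, so that all $\theta_j$ equal a common $\pi$. The mean of any statistic is a polynomial in $\pi$ of degree at most $n_+=\sum_jn_j$. But $M=E\delta^2-2\pi E\delta+\pi^2$ has degree $n_++1$, unless the coefficient of $\pi^{n_+}$ in $E\delta$ vanishes. That is a nontrivial linear condition on $\delta$.

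\section{Summary and Conclusion}

In regular models with independent areas, the MSE of any predictor with bounded moments can be estimated with bias of any prescribed order, uniformly in the parameter. The same is true in the Fay--Herriot model with unknown random effects distribution, for areas satisfying (vi). No separate expansion is needed for benchmarking, selection, or truncation. What does limit MSE estimation is the requirement of nonnegativity, and for good predictors under the Fay--Herriot model it does so precisely when $\su$ is of order $(\log m/m)^{1/2}$ or less.

Our results are asymptotic. The constants grow with $k$ and have not been optimized, and we have not studied the estimators numerically, so the choice of $K$ and $\ell$ for moderate $m$ remains open. The predictor may be based on a wrong model, but the model under which its MSE is computed must be correct. Spatially dependent areas and an unspecified regression function are not covered.

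\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A}

\begin{proof}[Proof of Lemma~\ref{l1}]
We have
\[
\tau_t(\psi)=I_{H_t}(\psi_0)^{-1}\sum_{j\in H_t}\int\nabla\log f_j(y;\psi_0)\,f_j(y;\psi)\,d\mu_j(y).
\]
By (i) and (iii), its derivatives of each order are bounded. It vanishes at $\psi_0$, and its Jacobian there is the identity. Together with (\ref{mz}), this gives (c).

It also follows that $A_t[\tau_1,\ldots,\tau_t]$ and $A_t[\psi-\psi_0,\ldots,\psi-\psi_0]$ have the same Taylor polynomial of degree $t$ at $\psi_0$. By induction on $t$, the norm of $A_t$ is at most $C|F|_*$, and
\[
F-F(\psi_0)-\sum_{t'\le t}A_{t'}[\tau_1,\ldots,\tau_{t'}]
\]
vanishes at $\psi_0$ together with its derivatives through order $t$. For $t=K$, Taylor's theorem on the segment from $\psi_0$ to $\psi$ bounds this function by $C|F|_*h^{K+1}$. The $W_t$ are independent, so $E_\psi A_t[W_1,\ldots,W_t]=A_t[\tau_1,\ldots,\tau_t]$. This proves (a). Part (b) holds because $A_1=\nabla F(\psi_0)$.
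\end{proof}

\begin{proof}[Proof of Lemma~\ref{l2}]
Condition on $y_{J_0}$. Let $P_s$ and $Q_s$ be the laws of the data in $J_s$ under $\psi$ and $\hat\psi$. When $y_j$ has density $f_j(\cdot;\hat\psi)$, the variable $\log\{f_j(y_j;\hat\psi)/f_j(y_j;\psi)\}$ has $L^q$ norm at most $Ch$ and mean in $[0,Ch^2]$. This follows from (i) and Taylor expansion about $\hat\psi$. By Pinsker's inequality, $P_s-Q_s$ has total variation at most $C\ell^{1/2}h$. The conditional expectation in (a) is the integral of $F$ against the product of the signed measures $P_s-Q_s$. This proves (a).

For (b), let $P$ and $Q$ be any laws with log likelihood ratio $\lambda=\log(dQ/dP)$. Splitting according to whether $\lambda\le1$ gives, for $F\ge0$,
\begin{equation}\label{tr}
E_QF\le3E_PF+(\sup F)\,E_Q|\lambda|^q .
\end{equation}
Let $P$ and $Q$ be the conditional laws of $z$ before and after the replacements made by $R$. By (\ref{mz}), $E_Q|\lambda|^q\le C(\ell^{1/2}h+\ell h^2)^q$. By (iii), the mean of this bound over $y_{J_0}$ is at most $Cm^{-q\epsilon/2}$. Take $q$ large.
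\end{proof}

\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B}

\begin{proof}[Proof of Theorem~\ref{t1}]
By the remarks before (\ref{rb}), we may replace $\delta$ by $\bar\delta$ and $r_\delta$ by $r$. Write $h=|\hat\psi-\psi|$ and $\tilde h=|\tilde\psi-\psi|$. By (iii), $\|h\|_q\le Cm^{-1/2}$ and $\|\tilde h\|_q\le C\ell^{-1/2}$.

We first prove (a). Conditioning on the data in $H_0$ and using Lemma~\ref{l1}(a),
\[
|E\hat g_1-g_1(\psi)|\le CE\tilde h^{K+1}\le C\ell^{-(K+1)/2}\le Cm^{-k}.
\]
Next, put $F(z)=r(z;\psi)-r(z;\hat\psi)$. By (\ref{rb}), $|F|\le Cb^2h$. The function $(U_sr)(z;\cdot)$ does not involve the data in $J_s$, and its derivatives are bounded by $Cb^2$. We condition on all data outside $J_s$ and apply Lemma~\ref{l1}(a) to get
\[
\big|E\big[\Delta_s\{(U_sr)(z;\cdot)\}-U_sF\big]\big|\le Cb^2Eh^{K+1}.
\]
Summing over $s$ and using (\ref{ie}),
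\[
E\hat r=Er(z;\hat\psi)+EF-E\prod_{s=1}^K(1-R_s)F+O(b^2m^{-(K+1)/2}).
\]
The first two terms add up to $Er(z;\psi)$. By Lemma~\ref{l2}(a), the third is at most
\[
Cb^2\ell^{K/2}Eh^{K+1}\le Cm^{\epsilon-1/2-K\epsilon/2}\le Cm^{-k}
\]
in absolute value. This proves (a).

For (b), we begin with $\hat g_1$. By Lemma~\ref{l1}(c), each $W_t$ in $\Delta_0$ or $\Delta_s$ has unconditional $L^q$ norm at most $C\ell^{-1/2}$, for every $q$. Lemma~\ref{l1}(b) and H\"older's inequality give
\[
\|\hat g_1-g_1(\tilde\psi)-\nabla g_1(\tilde\psi)^TW_1\|_q\le C\ell^{-1}.
\]
Write $\nabla g_1(\tilde\psi)^TW_1=\nabla g_1(\tilde\psi)^T\tau_1(\psi)+L(\tilde\psi)$, where
\[
L(\psi')=\nabla g_1(\psi')^TI_{H_1}(\psi')^{-1}\{S_{H_1}(\psi')-E_\psi S_{H_1}(\psi')\}.
\]
By Lemma~\ref{l1}(c), $g_1(\tilde\psi)+\nabla g_1(\tilde\psi)^T\tau_1(\psi)$ is within $C\tilde h^2$ of $g_1(\psi)$. Also $L(\psi)=L$. By (i)--(iii), for fixed $\psi'$ the difference $L(\psi')-L(\psi)$ is a sum of at most $m$ independent centered terms, each with $L^q$ norm at most $C|\psi'-\psi|/m$. Since $\tilde\psi$ is independent of the data in $H_1$, (\ref{mz}) gives $\|L(\tilde\psi)-L\|_q\le C(m\ell)^{-1/2}$. Therefore
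\begin{equation}\label{b1}
\|\hat g_1-g_1(\psi)-L\|_q\le C\ell^{-1}.
\end{equation}

We turn to $\hat r$, and write $r$ for $r(z;\psi)$. By (\ref{rb}),
\[
|r(z;\hat\psi)-r|\le Cb\,r^{1/2}h+Cb^2h^2,\qquad |\nabla r(z;\hat\psi)|\le Cb\,r^{1/2}+Cb^2h .
\]
The operator $U_s$ is a signed sum of at most $2^K$ products $R$ of the $R_{s'}$. These preserve order and do not affect $h$. Hence Lemma~\ref{l1}(b) gives
\[
|\Delta_s\{(U_sr)(z;\cdot)\}|\le C\Big(b\sum_RRr^{1/2}+b^2h\Big)|W_1|+Cb^2\sum_{t=2}^K|W_1|\cdots|W_t| .
\]
By Jensen's inequality and Lemma~\ref{l2}(b),
\[
E(Rr^{1/2})^{2q}\le E(Rr^q)\le3Er^q+Cm^{-q}.
\]
So $\|Rr^{1/2}\|_{2q}\le C(\|r\|_q^{1/2}+m^{-1/2})$. H\"older's inequality now yields
\begin{equation}\label{b2}
\|\hat r-r\|_q\le C\big(b\ell^{-1/2}\|r\|_q^{1/2}+b^2\ell^{-1}\big).
\end{equation}
Since $b\ell^{-1/2}\le m^{-1/2+\epsilon}$, (\ref{b1}) and (\ref{b2}) prove (b).

For (c), we have $\mse-M=L+(r_\delta-Er_\delta)+\xi$. By (b), $\|\xi\|_2\le C(\|r_\delta\|_2+m^{-1+2\epsilon})$, so the last two terms are $o(m^{-1/2})$ in $L^2$. Finally, $EL^2=\nabla g_1^TI_{H_1}^{-1}\nabla g_1=O(m^{-1})$, and $I_{H_1}\preceq I\preceq(1+C\ell/m)I_{H_1}$ by (i) and (iii).
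\end{proof}

\renewcommand{\theequation}{C.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix C}

\begin{proof}[Proof of Theorem~\ref{t4}]
We may replace $\delta$ by $\bar\delta$. This changes $M$ by $O(m^{-k})$ and does not increase $\rho$, because truncation is a contraction.

First we construct the cells. By (v) and (vi), after a small enough fraction of the areas has been removed, the rest still include an area with $D_j\le D_i$ and satisfy $\sum x_jx_j^T\succeq cm\,\Id$, with a smaller $c$. So, for each unit vector, some remaining $x_j$ has a component of size at least $c^{1/2}$ in that direction. Choose $p$ areas in succession, each time with a unit vector orthogonal to the $x_j$ already chosen. Their design matrix has bounded entries and a determinant bounded away from zero, hence a bounded inverse. Repeating this gives $Kn$ disjoint cells with $n\ge cm$. Let $\beta_0$ be the least squares estimator from the remaining areas other than $i$, projected onto the ball in (v). Then $\|\beta_0-\beta\|_q\le Cm^{-1/2}$ by (\ref{mz}).

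Next we study $\hat f_\nu$. Put $|f|_1=\int(1+y^2)(|f|+|f'|)\,dy$. For $|\vartheta|,|\vartheta_0|\le b$, (\ref{Lam}) gives
\begin{equation}\label{c0}
\begin{gathered}
|\Lambda(\vartheta,f)|\le Cb^2|f|_1,\\
|\Lambda(\vartheta,f)-\Lambda(\vartheta_0,f)|\le Cb\int|\vartheta-\vartheta_0|(1+|y|)(|f|+|f'|)\,dy .
\end{gathered}
\end{equation}
All derivatives of $f_D(y)$ in $D$ and $y$ are bounded in $|\cdot|_1$ for $D\in[D_L,D_U+K]$, because $f_D$ is a normal location mixture and $E\theta_i^2\le C$. Let
\[
\bar f=\sum_{s=1}^K(-1)^{s-1}\binom Ksf_{D_i+s\eta},\qquad w=v^T(\beta-\beta_0).
\]
Then $f_{D_i}-\bar f$ is a $K$th difference in $D$, so $|f_{D_i}-\bar f|_1\le C\eta^K$. The variable $y_j+v^T\beta$ has density $f_{D_j}$, and the $\hat\beta_{t'}$ are unbiased and independent of it and of each other. Therefore
\[
E\{\hat f_\nu(y)\mid\beta_0\}=\sum_{t=0}^N\frac{(-w)^t}{t!}\bar f^{(t)}(y+w).
\]
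This is the Taylor polynomial of $\bar f$ about $y+w$, evaluated at $y$. Since $|w|\le C$,
\begin{equation}\label{c2}
\big|E(\hat f_\nu\mid\beta_0)-f_{D_i}\big|_1\le C(\eta^K+|\beta_0-\beta|^{N+1}).
\end{equation}

Let $V=D_i-D_j+(K+1)\eta$. Each variance $\sigma^2$ that occurs in $\chi$ satisfies $V/(K+1)\le\sigma^2\le V-\eta$. Thus
\[
\frac{|\varphi_{\sigma^2}^{(t)}(x)|}{\varphi_V(x)}\le C\sigma^{-t}(1+|x|/\sigma)^t\exp\Big(-\frac{x^2}{\sigma^2}\frac{\eta}{2V}\Big)\le C\eta^{-t/2}.
\]
With $\Pi=\prod_{t'=1}^N\{1+|v^T(\hat\beta_{t'}-\beta_0)|\}$, it follows that
\begin{equation}\label{c3}
|\hat f_\nu(y)|+|\hat f_\nu'(y)|\le Cb^{(N+1)/2}\,\Pi\,\varphi_V(y-y_j-v^T\beta_0).
\end{equation}
All moments of $\Pi$ are bounded, conditionally on $\beta_0$.

We now bound the bias. Let $F(z)=\Lambda\{\bar\delta(\cdot,z),f_{D_i}\}$, so that $EF=M$ and $|F|\le Cb^2$. The term for cell $\nu$ in (\ref{np}) is linear in $\hat f_\nu$, and it involves the data of that cell only through $\hat f_\nu$. Condition on the data outside the cell, and use (\ref{c0}), (\ref{c2}), and (\ref{ie}). This gives
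\begin{equation}\label{c4}
E(\mse^{NP})=M-E\prod_{s=1}^K(1-R_s)F+O\{b^2(\eta^K+m^{-(N+1)/2})\}.
\end{equation}
By (v), the density of each $y_j$ is bounded below on $(0,1)$. So the likelihood ratio $\lambda_\nu$ of the simulated to the true law of cell $\nu$ is at most $C$. The expectation on the right of (\ref{c4}) is the integral of $F$ against the true law of $z$, multiplied by
\[
\prod_{s=1}^K\Big\{\frac1n\sum_{\nu\in J_s}(1-\lambda_\nu)\Big\}.
\]
The $1-\lambda_\nu$ are independent, bounded, and centered, so this expectation is $O(b^2n^{-K/2})$. By the choice of $N$ and $K$, the bias is $O(m^{-k})$.

It remains to bound the $L^2$ error. Let $\vartheta_0(y)=E\bar\delta(y,z)$. Since $z$ is independent of $(\theta_i,y_i)$,
\[
0\le M-\Lambda(\vartheta_0,f_{D_i})=E(\bar\delta-\vartheta_0)^2\le\rho^2\le C\rho .
\]
Let $T_0$ be (\ref{np}) with $\bar\delta$ replaced by $\vartheta_0$. The operators $1-R_s$ annihilate constants, so $T_0=n^{-1}\sum_{\nu\in J_1}\Lambda(\vartheta_0,\hat f_\nu)$. Its terms are independent given $\beta_0$. By (\ref{c0})--(\ref{c3}),
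\[
\|T_0-\Lambda(\vartheta_0,f_{D_i})\|_2\le Cb^{(N+5)/2}m^{-1/2}.
\]

The difference $\mse^{NP}-T_0$ is a linear combination, with coefficients of total absolute value at most $2^K$, of terms
\[
E_*\big[\Lambda\{\bar\delta(\cdot,z^*),\hat f_\nu\}-\Lambda(\vartheta_0,\hat f_\nu)\big].
\]
Here $z^*$ is $z$ with cell $\nu$ and at most $K-1$ other cells replaced. Let $y^*$ be $y_j+v^T\beta_0$ plus independent $N(0,V)$ noise. By (\ref{c0}), (\ref{c3}), and Jensen's inequality, the $L^2$ norm of such a term is at most
\begin{equation}\label{c5}
Cb^{(N+3)/2}\big\|\Pi(1+|y^*|)\{\bar\delta(y^*,z^*)-\vartheta_0(y^*)\}\big\|_2 .
\end{equation}
All moments of $\Pi(1+|y^*|)$ are bounded. We may therefore replace this factor by $b$, at a cost of $O(m^{-1/2})$ in (\ref{c5}).

Given $z^*$, the variable $y^*$ is distributed as $\theta-w+N\{0,D_i+(K+1)\eta\}$, where $\theta$ is an independent copy of $\theta_i$. Given also $\theta$, the log likelihood ratio of this normal law to $N(\theta,D_i)$ has $L^q$ norm at most $C(|w|+\eta)$. Moreover, the density of $z^*$ is at most $C$ times that of $z$. Applying (\ref{tr}) with $q$ large,
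\[
E\{\bar\delta(y^*,z^*)-\vartheta_0(y^*)\}^2\le C\rho^2+Cb^2E(|w|+\eta)^q\le C(\rho^2+m^{-1}).
\]
Hence $\|\mse^{NP}-T_0\|_2\le Cb^{(N+5)/2}(\rho+m^{-1/2})$. Since $b^{(N+5)/2}\le m^\epsilon$, the theorem follows.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Axelrod, B., Garg, S., Sharan, V. and Valiant, G. (2020). Sample amplification: increasing dataset size even when learning is impossible. In {\it Proc. 37th International Conference on Machine Learning}.

Butar, F. B. and Lahiri, P. (2003). On measures of uncertainty of empirical Bayes small-area estimators. {\it J. Statist. Plann. Inference} {\bf 112}, 63--76.

Chen, S., Lahiri, P. and Rao, J. N. K. (2024). Mean squared prediction error estimators of EBLUP of a small area mean under a semi-parametric Fay--Herriot model. arXiv:2409.16409.

Das, K., Jiang, J. and Rao, J. N. K. (2004). Mean squared error of empirical predictor. {\it Ann. Statist.} {\bf 32}, 818--840.

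Datta, G. S., Ghosh, M., Steorts, R. and Maples, J. (2011). Bayesian benchmarking with applications to small area estimation. {\it TEST} {\bf 20}, 574--588.

Datta, G. S., Hall, P. and Mandal, A. (2011). Model selection by testing for the presence of small-area effects, and application to area-level data. {\it J. Amer. Statist. Assoc.} {\bf 106}, 362--374.

Datta, G. S. and Lahiri, P. (2000). A unified measure of uncertainty of estimated best linear unbiased predictors in small area estimation problems. {\it Statist. Sinica} {\bf 10}, 613--627.

Fay, R. E. and Herriot, R. A. (1979). Estimates of income for small places: an application of James--Stein procedures to census data. {\it J. Amer. Statist. Assoc.} {\bf 74}, 269--277.

Hall, P. and Maiti, T. (2006a). On parametric bootstrap methods for small area prediction. {\it J. Roy. Statist. Soc. Ser. B} {\bf 68}, 221--238.

Hall, P. and Maiti, T. (2006b). Nonparametric estimation of mean-squared prediction error in nested-error regression models. {\it Ann. Statist.} {\bf 34}, 1733--1750.

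Jiang, J., Lahiri, P. and Nguyen, T. (2018). A unified Monte-Carlo jackknife for small area estimation after model selection. {\it Ann. Math. Sci. Appl.} {\bf 3}, 405--438.

Jiang, J., Lahiri, P. and Wan, S.-M. (2002). A unified jackknife theory for empirical best prediction with M-estimation. {\it Ann. Statist.} {\bf 30}, 1782--1810.

Jiang, J. and Torabi, M. (2020). Sumca: simple, unified, Monte-Carlo-assisted approach to second-order unbiased mean-squared prediction error estimation. {\it J. Roy. Statist. Soc. Ser. B} {\bf 82}, 467--485.

Jiao, J. and Han, Y. (2020). Bias correction with jackknife, bootstrap, and Taylor series. {\it IEEE Trans. Inform. Theory} {\bf 66}, 4392--4418.

Koltchinskii, V. and Li, M. (2023). Functional estimation in high-dimensional and infinite-dimensional models. Preprint.

Kubokawa, T., Hasukawa, M. and Takahashi, K. (2014). On measuring uncertainty of benchmarked predictors with application to disease risk estimate. {\it Scand. J. Statist.} {\bf 41}, 394--413.

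Lahiri, P. and Rao, J. N. K. (1995). Robust estimation of mean squared error of small area estimators. {\it J. Amer. Statist. Assoc.} {\bf 90}, 758--766.

Lahiri, S. N. and Maiti, T. (2006). Nonnegative mean squared prediction error estimation in small area estimation. arXiv:math/0604075.

LaMotte, L. R. (1973). On non-negative quadratic unbiased estimation of variance components. {\it J. Amer. Statist. Assoc.} {\bf 68}, 728--730.

Leeb, H. and P\"otscher, B. M. (2006). Performance limits for estimators of the risk or distribution of shrinkage-type estimators, and some general lower risk-bound results. {\it Econometric Theory} {\bf 22}, 69--97.

Prasad, N. G. N. and Rao, J. N. K. (1990). The estimation of the mean squared error of small-area estimators. {\it J. Amer. Statist. Assoc.} {\bf 85}, 163--171.

Rao, J. N. K. and Rao, J. S. (2026). Inferential issues in model-based small area estimation: some history and selective recent advances. arXiv:2611.04281.

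Rivest, L.-P. and Belmonte, E. (2000). A conditional mean squared error of small area estimators. {\it Survey Methodology} {\bf 26}, 67--78.

Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. {\it IMS Collections} {\bf 2}, 335--421.

Schucany, W. R. and Sommers, J. P. (1977). Improvement of kernel type density estimators. {\it J. Amer. Statist. Assoc.} {\bf 72}, 420--423.

Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution. {\it Ann. Statist.} {\bf 9}, 1135--1151.

Steorts, R. C. and Ghosh, M. (2013). On estimation of mean squared errors of benchmarked empirical Bayes estimators. {\it Statist. Sinica} {\bf 23}, 749--767. arXiv:1304.1600.

Wang, J., Fuller, W. A. and Qu, Y. (2008). Small area estimation under a restriction. {\it Survey Methodology} {\bf 34}, 29--36.

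\endgroup
\end{document}
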